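\documentclass{article}

\usepackage[english]{babel}
\usepackage[a4paper,top=2.5cm,bottom=2.5cm,left=2.6cm,right=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\title{Universal Graphs for Bounded Treewidth:\\ the Degree Bound is Tight Only for Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $s_w(n)$ be the least number of edges of an $n$-vertex graph that contains all $n$-vertex graphs of treewidth at most $w$. Becker, Panagiotou and Pasch showed by counting large degrees that $s_w(n)\ge wn\ln(n/w)-O(wn)$, and they asked for the asymptotic behaviour of $s_w(n)$. For trees, that is, for $w=1$, He, Salia and Tompkins recently proved that this bound is asymptotically tight. We show that it is tight for no other value of $w$: there is an absolute constant $c>0$ such that $s_w(n)\ge(1+c)\,wn\ln(n/w)-O(wn)$ for all $w\ge2$. The host may even have arbitrarily many vertices. In particular, universal graphs for planar graphs need $(2+2c)\,n\ln n-O(n)$ edges.

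For excluded minors the gap is much larger. Degree sequences cannot force more than $O(t\sqrt{\ln t})\,n\ln n$ edges in a universal graph for the $K_t$-minor-free graphs, and we show that $\Omega(t^2/\ln^3t)\,n\ln n$ edges are necessary.
\end{abstract}

\section{Introduction}

We call a graph $U$ \emph{universal} for a family of graphs if each member of the family is isomorphic to a subgraph of $U$. A classical problem of Chung and Graham~\cite{CG78} is to find the least number $s(n)$ of edges of an $n$-vertex graph that is universal for the $n$-vertex trees. A universal graph has to contain $j$ disjoint stars with $\lfloor n/j\rfloor$ vertices each, for every $j$, so its $j$-th largest degree is at least about $n/j$. This gives $s(n)\ge\frac12n\ln n-O(n)$, and Gy\H{o}ri, Li, Salia and Tompkins~\cite{GLST} removed the factor $\frac12$ by counting each edge only once. Upper bounds of order $n\ln n$ go back to~\cite{CG83}, with a correction in~\cite{FHT}, and the constant was lowered in~\cite{KKKW} and~\cite{BPP}. Very recently He, Salia and Tompkins~\cite{HST} settled the problem asymptotically by proving
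\[
s(n)=n\ln n+O(n\ln\ln n).
\]
Thus, for trees, the degrees alone determine the leading term. Chen, Hou and Liu~\cite{CHL} showed that the same is true for pseudoforests.

The natural next case is bounded treewidth. Recall that a \emph{tree-decomposition} of a graph $G$ assigns a set of vertices of $G$, a \emph{bag}, to each node of a tree, so that both ends of every edge share a bag and the bags containing any one vertex form a non-empty subtree. The graph has \emph{treewidth} at most $w$ if this can be done with bags of size at most $w+1$. Let $s_w(n)$ be the least number of edges of an $n$-vertex graph that is universal for the $n$-vertex graphs of treewidth at most $w$. Let $s_w^*(n)\le s_w(n)$ be the same minimum without a restriction on the number of vertices. Kaul, Kim, Kim and Wood~\cite{KKKW} determined the order of magnitude of $s_w^*(n)$, and Becker, Panagiotou and Pasch~\cite{BPP} proved that, uniformly in $w$,
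\begin{equation}\label{eq:known}
wn\ln(n/w)-O(wn)\;\le\; s_w(n)\;\le\;\frac{19}{6\ln3}(w+1)\,n\ln(n/w)+O(wn).
\end{equation}
They asked for the limit of $s_w(n)/(wn\ln(n/w))$.

The lower bound in~\eqref{eq:known} refines an argument of Kaul and Wood~\cite{KW} and comes from disjoint copies of complete bipartite graphs $K_{w,m}$. We call it the \emph{degree bound}, because it is all that degree sequences can give. Indeed, in an $n$-vertex graph of treewidth at most $w$ the $j$ largest degrees add up to at most $wn+wj$. So the $j$-th largest degree is at most $\min\{n,wn/j+w\}$, and these numbers add up to $wn\ln(n/w)+O(wn)$. In view of the results for trees and pseudoforests, one is led to expect that the limit is $1$ for every $w$. Our main result is that this fails as soon as $w\ge2$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, uniformly for $2\le w<n$,
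\[
s_w(n)\;\ge\; s_w^*(n)\;\ge\;(1+c)\,wn\ln(n/w)-O(wn).
\]
\end{theorem}

Combining this with~\cite{HST}, and using that graphs of treewidth two are planar, we obtain the following.

\begin{corollary}
For fixed $w\ge 1$ we have $s_w(n)=(1+o(1))\,wn\ln n$ if and only if $w=1$. Moreover, every graph that is universal for the $n$-vertex planar graphs has at least $(2+2c)\,n\ln n-O(n)$ edges.
\end{corollary}

To our knowledge these are the first lower bounds for these families that go beyond degree sequences. The authors of~\cite{BPP} expected that the large degrees and the need to cut a graph into pieces would both contribute to the size of a universal graph. By~\cite{HST} this does not happen in the leading term for trees. Theorem~\ref{thm:main} shows that a second contribution is present for every larger treewidth.

The proof exploits that a host which meets the degree bound has nothing to spare. It has just enough vertices of degree at least $y$ to receive a graph with $wn/y$ vertices of degree $y$. So nearly all of them are used, \emph{whichever} such graph we embed. By comparing the embeddings of a few such graphs, for many values of $y$, we find out how the neighbourhoods in the host intersect. The resulting conditions turn out to be inconsistent.

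Theorem~\ref{thm:main} answers the question of~\cite{BPP} only in part. It decides for which $w$ the limit is $1$, but we do not find its value for $w\ge2$, and we do not prove that it exists. The constant $c$ that our argument yields is very small, and we have not tried to compute it.

By~\eqref{eq:known}, degree sequences are off by at most a constant factor for bounded treewidth. This is no longer so for excluded minors. An $n$-vertex $K_t$-minor-free graph has $O(t\sqrt{\ln t}\;n)$ edges~\cite{Kos,Tho}, so degree sequences cannot force more than $O(t\sqrt{\ln t})\,n\ln n$ edges. We show that the dependence on $t$ is at least almost quadratic.

\begin{theorem}\label{thm:minor}
There is an absolute constant $c'>0$ such that for every $t\ge3$ and all sufficiently large $n$, every graph that is universal for the $n$-vertex $K_t$-minor-free graphs has at least $c'\,\dfrac{t^2}{\ln^3t}\;n\ln n$ edges.
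\end{theorem}

For upper bounds on planar graphs and minor-closed classes we refer to~\cite{BCEGS,EJM,DGJMMW}, where the last two papers obtain $n^{1+o(1)}$ edges.

\section{Test graphs \& proof overview}\label{sec:overview}

As in~\cite{GLST}, we want to count every edge of the host exactly once. Given a graph $U$ with $e(U)$ edges, list its vertices by repeatedly removing a vertex of maximum degree in the graph that is left. Let $A_v$ be the set of neighbours of $v$ that come after $v$ in this list. The numbers $|A_v|$ do not increase along the list. For $y>0$ put
\[
H(y)=\{v:|A_v|\ge y\}\quad\text{and}\quad h(y)=|H(y)|,
\]
so that
\begin{equation}\label{eq:integral}
e(U)=\sum_v|A_v|=\int_0^\infty h(y)\,dy\quad\text{and}\quad h(y)\le e(U)/y .
\end{equation}
The set $H(y)$ is an initial segment of the list, and $U-H(y)$ has maximum degree less than $y$. This has the following consequence.

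\begin{observation}\label{obs:forward}
Let $X$ be a set of at least $y$ neighbours of a vertex $v$, and suppose that $X\cap H(y)=\emptyset$. Then $v\in H(y)$ and $X\subseteq A_v$.
\end{observation}

The degree bound essentially says that $h(y)\ge wn/y$. This gives a contribution of $wn\ln16$ to~\eqref{eq:integral} from each window $[L/2,8L]$. We gain a constant factor in every single window.

\begin{lemma}\label{lem:window}
There are constants $0<\varepsilon\le1$ and $C\ge1$ with the following property. Let $w\ge2$, let $U$ be universal for the $n$-vertex graphs of treewidth at most $w$, and let $C\max\{w,e(U)/n\}\le L\le n/C$. Then
\[
\int_{L/2}^{8L}h(y)\,dy\ge(\ln16+\varepsilon)\,wn .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $U$ be universal, and put $\rho=n/w$ and $c=\varepsilon/(2\ln16)$. We may assume that $\rho\ge3$ and $e(U)\le2wn\ln\rho$. Then Lemma~\ref{lem:window} applies whenever $2Cw\ln\rho\le L\le n/C$. Letting $L$ run through a geometric progression with ratio $16$ gives at least $(\ln\rho-\ln\ln\rho-\ln(2C^2))/\ln16$ non-overlapping windows. By~\eqref{eq:integral},
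\[
e(U)\ge(1+2c)\,wn\big(\ln\rho-\ln\ln\rho-\ln(2C^2)\big)\ge(1+c)\,wn\ln\rho-O(wn).\qedhere
\]
\end{proof}

We prove Lemma~\ref{lem:window} by contradiction. If it fails for $\varepsilon=1/k$ and $C=k$ for every $k\in\mathbb N$, then the counterexamples form a sequence of the following kind.

\begin{definition}
Consider a sequence of quadruples $(U,n,w,L)$ in which $w\ge2$ and $U$ is universal for the $n$-vertex graphs of treewidth at most $w$. The sequence is \emph{tight} if
\[
\frac Lw\to\infty,\qquad\frac{nL}{e(U)}\to\infty,\qquad\frac nL\to\infty,\qquad\text{and}\qquad\int_{L/2}^{8L}h(y)\,dy\le(\ln16+o(1))\,wn .
\]
\end{definition}

So it suffices to establish the next statement.

\begin{lemma}\label{lem:notight}
There is no tight sequence.
\end{lemma}

Until the end of Section~\ref{sec:other} we fix a tight sequence. All asymptotic statements refer to this sequence, and all error terms are uniform in the vertices, scales and embeddings that are involved. We say that a positive sequence tends to zero \emph{slowly} if each of the finitely many $o(1)$-terms introduced before it is of smaller order. We use the normalisation
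\[
N=wn/L,\qquad\|X\|=|X|/L,\qquad\ell(v)=\|A_v\| .
\]
Note that $N/w\to\infty$. We call $\ell(v)$ the \emph{size} of $v$, and a \emph{hub} is a vertex of $U$ with $1\le\ell(v)\le4$. \emph{Almost all} means all but $o(N)$.

The graphs that we embed into $U$ are built from four periodic patterns. A \emph{pattern} is a family of weighted $w$-element subsets of $\mathbb Z$, called \emph{classes}, with two properties: each class lies in an interval of $w+1$ consecutive integers, and the classes that contain any given integer have total weight $1$. The \emph{overlap} $\omega(i,j)$ of distinct integers $i,j$ is the total weight of the classes that contain both.

\begin{itemize}
\item \emph{The block pattern $\cB$.} Split $\mathbb Z$ into intervals of $w$ integers, the \emph{blocks}. Each block is a class of weight $1$. The overlap is $1$ within a block and $0$ otherwise.
\item \emph{The simplex pattern $\cS$.} Split $\mathbb Z$ into intervals of $w+1$ integers, the \emph{simplices}. Each $w$-element subset of a simplex is a class of weight $1/w$. The overlap is $1-1/w$ within a simplex and $0$ otherwise.
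\item \emph{The path pattern $\cP$.} Each translate of $\{1,\dots,w\}$ is a class of weight $1/w$. The overlap is $\omega(i,j)=\max\{0,1-|i-j|/w\}$.
\item \emph{The gapped path pattern $\cQ$.} Each translate of $\{1,\dots,w\}$ and each translate of $\{0,2,3,\dots,w\}$ is a class of weight $1/(2w)$. All overlaps are at most $1-3/(2w)$. For $w=2$ the overlap is $1/4$ if $|i-j|\in\{1,2\}$ and $0$ otherwise.
\end{itemize}
To check the bound for $\cQ$, note that a set of $w$ integers contains at most $w-1$ pairs at a given distance $d$, with equality only for an arithmetic progression with difference $d$. The two sets that generate $\cQ$ are not progressions with the same difference, so together they contain at most $2w-3$ such pairs.

\begin{definition}
Let $\cF$ be one of the four patterns, let $1/2\le x\le9$, and put $m=\lfloor n/(1+xL/w)\rfloor$. The \emph{test graph} $G(\cF,x)$ at \emph{scale} $x$ has the vertices $1,\dots,m$, called \emph{centres}. In addition, for each class of weight $\alpha$ that is contained in $\{1,\dots,m\}$, it has $\lfloor\alpha xL\rfloor$ vertices, called \emph{points}, which are adjacent exactly to the members of that class. We write $X_i$ for the set of points adjacent to the centre $i$.
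\end{definition}

The classes in $\{1,\dots,m\}$ have total weight at most $m/w$, so a test graph has at most $n$ vertices. Its treewidth is at most $w$: arrange the intervals of $w+1$ consecutive centres along a path, and for every point attach a bag that consists of the point and its class. Hence $U$ contains every test graph.

There are $m=(1-o(1))N/x$ centres. Call a centre $i$ \emph{inner} if $w<i\le m-w$. Every centre lies in at most $2w=o(L)$ classes, so distinct inner centres $i,j$ satisfy
\[
\|X_i\|=x-o(1)\quad\text{and}\quad\|X_i\cap X_j\|=x\,\omega(i,j)-o(1).
\]
The next lemma says that the sets $A_v$ capture nearly all edges of an embedded test graph.

\begin{lemma}\label{lem:intact}
Let $\lambda$ be an embedding of a test graph into $U$. Then almost all centres $i$ are inner and satisfy $\|\lambda(X_i)\setminus A_{\lambda(i)}\|=o(1)$.
\end{lemma}

We call these centres \emph{intact}. If $u$ and $v$ are the images of distinct intact centres $i$ and $j$ at scale $x$, then $\ell(u)\ge x-o(1)$ and
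\begin{equation}\label{eq:two}
\|A_u\cap A_v\|\ge x\,\omega(i,j)-o(1),\qquad\|A_u\cup A_v\|\ge x\,(2-\omega(i,j))-o(1).
\end{equation}
Tightness enters the proof only through the following lemma.

\begin{lemma}\label{lem:count}
Let $1\le x\le y\le4$.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item There are $(1/x-1/y+o(1))N$ hubs with size in $[x,y]$.
\item In every embedding of a test graph at scale $x$, almost all hubs of size at least $x$ are images of intact centres.
\end{enumerate}
\end{lemma}

Let $\tau\to0$ slowly, and call the numbers $1,1+\tau,1+2\tau,\dots$ in $[1,4]$ the \emph{reference scales}. For each reference scale $x$ fix an embedding of $G(\cB,x)$ and an embedding of $G(\cQ,x)$. A hub $v$ is \emph{regular} if, for every reference scale $x\le\ell(v)$, it is the image of an intact centre in both embeddings. There are $O(1/\tau)$ reference scales, and by Lemma~\ref{lem:count}(b) each of them excludes $o(\tau N)$ hubs. So almost all hubs are regular.

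Our central tool is a dichotomy for regular hubs: two of the sets $A_v$ either intersect little or are nested, and nested sets cannot be too close in size.

\begin{lemma}\label{lem:pair}
Let $u,v$ be distinct regular hubs with $\ell(u)\le\ell(v)$. Then at least one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item $\|A_u\cap A_v\|\le\ell(v)-\ell(u)+o(1)$.
\item $\|A_u\setminus A_v\|=o(1)$ and $\ell(v)\ge\big(1+\frac3{2w}\big)\ell(u)-o(1)$.
\end{enumerate}
\end{lemma}

After passing to a subsequence, $w$ is constant or tends to infinity. For constant $w\ge3$, Lemma~\ref{lem:pair} leaves no room for the simplex pattern. For $w=2$ it leaves exactly enough room, and we have to analyse the case of equality. For $w\to\infty$ the gain from the simplex pattern disappears, and we use the path pattern instead. This last case is what makes $c$ independent of $w$.

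\paragraph{Outline} Sections~\ref{sec:three}, \ref{sec:two} and~\ref{sec:large} prove Lemma~\ref{lem:notight} in these three cases. Lemmas~\ref{lem:intact}, \ref{lem:count} and~\ref{lem:pair} are proved in Section~\ref{sec:other}. Section~\ref{sec:minor} contains the proof of Theorem~\ref{thm:minor}, for which only~\eqref{eq:integral} and Observation~\ref{obs:forward} are needed.

\section{Proof of Lemma~\ref{lem:notight} for constant $w\ge3$}\label{sec:three}

Fix an embedding of $G(\cS,1)$. Call a centre \emph{small} if it is intact and its image is a regular hub of size at most $1+\frac5{4w}$.

Suppose that two small centres lie in the same simplex, and let $u,v$ be their images, with $\ell(u)\le\ell(v)$. By~\eqref{eq:two} we have $\|A_u\cap A_v\|\ge1-\frac1w-o(1)$. On the other hand,
\[
\ell(v)-\ell(u)\le\frac5{4w}<1-\frac1w,
\]
because $w\ge3$. So Lemma~\ref{lem:pair}(i) fails. Lemma~\ref{lem:pair}(ii) fails as well, since $\ell(v)/\ell(u)\le1+\frac5{4w}<1+\frac3{2w}$.

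Hence each simplex contains at most one small centre, and there are at most $(1+o(1))N/(w+1)$ small centres. However, by Lemma~\ref{lem:count} their number is
\[
\Big(1-\frac1{1+5/(4w)}+o(1)\Big)N=\Big(\frac5{4w+5}+o(1)\Big)N .
\]
As $\frac5{4w+5}>\frac1{w+1}$, this is a contradiction. \qed

\section{Proof of Lemma~\ref{lem:notight} for $w=2$}\label{sec:two}

In this section $w=2$, so the simplices are triangles. The argument of Section~\ref{sec:three} now only separates hubs of size below $3/2$, and there are exactly as many of these as there are triangles. We show that this coincidence forces every $A_v$ to have a large intersection with a set of size $\frac23\ell(v)$. A second coincidence, in the pattern $\cQ$, then forces a large intersection with a set of size $\frac56\ell(v)$. These intersections are too large for the following packing bound.

\begin{lemma}\label{lem:pack}
Let $v_1,\dots,v_k$ be at most four distinct regular hubs. Let $a$ be the smallest of their sizes, and suppose that all their sizes are at most $\frac85a$. Then
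\[
\|A_{v_i}\cap A_{v_j}\|\le|\ell(v_i)-\ell(v_j)|+o(1)\ \text{ for }i\ne j,\qquad\text{and}\qquad\|A_{v_1}\cup\dots\cup A_{v_k}\|\ge ka-o(1).
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:pair}(ii) would need two sizes with ratio at least $\frac74-o(1)$. So (i) holds for every pair, which is the first claim. In particular, $\|A_{v_i}\cap A_{v_j}\|\le\frac35a+o(1)$ for $i\neq j$.

Let $x=a-o(1)$ be the largest reference scale that is at most $a$. In the fixed embedding of $G(\cB,x)$ all $v_i$ are images of intact centres. By~\eqref{eq:two}, no two of these centres are in the same block. So their sets of points are pairwise disjoint, and the second claim follows.
\end{proof}

\subsection{The first forced intersection}

\begin{lemma}\label{lem:p}
Almost every hub $v$ with $\ell(v)\ge\frac32$ is regular and admits a regular hub $p(v)$ such that
\[
\ell(p(v))=\tfrac23\ell(v)+o(1)\qquad\text{and}\qquad\|A_{p(v)}\setminus A_v\|\le\tfrac13\ell(v)+o(1).
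\]
\end{lemma}

\begin{proof}
Let $\gamma\to0$ slowly. For $1\le x\le\frac83$ fix an embedding of $G(\cS,x)$. Call a centre \emph{small} if it is intact and its image is a regular hub with size in $[x,\frac32x-\gamma]$. If two small centres with images $u,u'$ were in the same triangle, then~\eqref{eq:two} and Lemma~\ref{lem:pack} would give
\[
\tfrac12x-o(\gamma)\le\|A_u\cap A_{u'}\|\le\tfrac12x-\gamma+o(\gamma),
\]
which is impossible. By Lemma~\ref{lem:count} there are $(1-o(1))N/(3x)$ small centres, and there are $(1+o(1))N/(3x)$ triangles. So almost all triangles contain a small centre. Using Lemma~\ref{lem:count}(b) again, we obtain:
\begin{itemize}
\item[$(*)$] Almost every hub of size at least $\frac32x$ is the image of an intact centre that shares its triangle with a small centre.
\end{itemize}

Now let $\gamma'\to0$ slowly, and apply $(*)$ for all $x\in\{1,1+\gamma',1+2\gamma',\dots\}$ with $x\le\frac83$. Each of these $O(1/\gamma')$ scales has $o(\gamma'N)$ exceptions, so there are $o(N)$ exceptional hubs in total. Let $v$ be a regular hub with $\ell(v)\ge\frac32$ that is not exceptional. Take the largest of these scales $x$ with $\frac32x\le\ell(v)$, so that $x=\frac23\ell(v)-o(1)$, and let $u$ be the image of the small centre given by $(*)$. Then $x\le\ell(u)<\ell(v)$, and by~\eqref{eq:two} and Lemma~\ref{lem:pack},
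\[
\tfrac13\ell(v)-o(1)\le\|A_u\cap A_v\|\le\ell(v)-\ell(u)+o(1).
\]
Hence $\ell(u)=\frac23\ell(v)+o(1)$, and $p(v)=u$ has the required properties.
\end{proof}

Let $\cR_1$ be the set of hubs $v$ to which the conclusion of Lemma~\ref{lem:p} applies, and fix $p(v)$ for each of them. The presence of $p(v)$ restricts the intersections of $A_v$ with all other sets.

\begin{lemma}\label{lem:sixth}
Let $v\in\cR_1$, and let $u\notin\{v,p(v)\}$ be a regular hub with $\frac23\ell(v)-o(1)\le\ell(u)\le\ell(v)$. Then
\[
\|A_u\cap A_v\|\le\tfrac16\ell(v)-\big|\ell(u)-\tfrac56\ell(v)\big|+o(1).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pack} we have $\|A_u\cup A_v\cup A_{p(v)}\|\ge2\ell(v)-o(1)$, and by Lemma~\ref{lem:p} we have $\|A_v\cup A_{p(v)}\|\le\frac43\ell(v)+o(1)$. So $\|A_u\setminus A_v\|\ge\frac23\ell(v)-o(1)$, that is,
\[
\|A_u\cap A_v\|\le\ell(u)-\tfrac23\ell(v)+o(1).
\]
Lemma~\ref{lem:pack} also gives $\|A_u\cap A_v\|\le\ell(v)-\ell(u)+o(1)$. The claimed bound is the minimum of these two.
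\end{proof}

\subsection{The second forced intersection}

\begin{lemma}\label{lem:q}
Let $\cR\subseteq\cR_1$ contain almost all hubs of size at least $\frac32$. Then almost every hub $v$ with $\ell(v)\ge\frac94$ lies in $\cR_1$ and admits a hub $q\in\cR$ such that
\[
\ell(q)=\tfrac56\ell(v)+o(1)\qquad\text{and}\qquad\|A_q\setminus A_v\|\le\tfrac23\ell(v)+o(1).
\]
\end{lemma}

\begin{proof}
Let $\gamma\to0$ slowly. For $\frac32\le x\le\frac83$ fix an embedding of $G(\cQ,x)$. Call a centre \emph{small} if it is intact and its image lies in $\cR$ and has size in $[x,\frac32x-\gamma]$.

Suppose that two small centres are at distance at most two, and let $u,v$ be their images, with $\ell(u)\le\ell(v)$. Then $\ell(u)\ge x\ge\frac23\ell(v)+\frac23\gamma$, so $u\ne p(v)$. Now~\eqref{eq:two} and Lemma~\ref{lem:sixth} give
\[
\tfrac14x-o(\gamma)\le\|A_u\cap A_v\|\le\tfrac16\ell(v)+o(\gamma)\le\tfrac14x-\tfrac16\gamma+o(\gamma),
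\]
which is impossible. So consecutive small centres are at distance at least three.

By Lemma~\ref{lem:count}, there are $(1-o(1))m/3$ small centres among the $m=(1-o(1))N/x$ centres. Therefore only $o(N)$ centres come before the first or after the last small centre, and the distances $g$ between consecutive small centres satisfy $\sum(g-3)=o(N)$. A gap of length $g\ge4$ contains $g-1\le3(g-3)$ centres. It follows that almost every centre that is not small lies in a gap of length exactly three, and so it has overlap $\frac14$ with both ends of that gap. By Lemma~\ref{lem:count}(b):
\begin{itemize}
\item[$(**)$] Almost every hub of size at least $\frac32x$ is the image of an intact centre that has overlap $\frac14$ with two different small centres.
\end{itemize}

As before, let $\gamma'\to0$ slowly and apply $(**)$ for all $x\in\{\frac32,\frac32+\gamma',\dots\}$ with $x\le\frac83$. This produces $o(N)$ exceptional hubs in total. Let $v\in\cR_1$ with $\ell(v)\ge\frac94$ be non-exceptional, and take the largest of these scales $x$ with $\frac32x\le\ell(v)$. At least one of the two small centres given by $(**)$ has an image $q\ne p(v)$. Then
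\[
\tfrac23\ell(v)-o(1)=x\le\ell(q)<\ell(v)\qquad\text{and}\qquad\|A_q\cap A_v\|\ge\tfrac14x-o(1)=\tfrac16\ell(v)-o(1).
\]
Lemma~\ref{lem:sixth} now forces $\ell(q)=\frac56\ell(v)+o(1)$, and so $\|A_q\setminus A_v\|\le\frac23\ell(v)+o(1)$.
\end{proof}

\subsection{The contradiction}

Apply Lemma~\ref{lem:q} with $\cR=\cR_1$, and let $\cR_2\subseteq\cR_1$ be the resulting set of hubs of size at least $\frac94$. Then apply Lemma~\ref{lem:q} once more, with
\[
\cR=\cR_2\cup\{u\in\cR_1:\ell(u)<\tfrac94\}.
\]
There are $(\frac1{12}+o(1))N$ hubs of size at least $3$, so the conclusion of the second application holds for one of them, say $v$. Put $b=\ell(v)$ and $p=p(v)$, and let $q\in\cR$ be the hub given by the lemma. Since $\ell(q)\ge\frac52-o(1)$, we have $q\in\cR_2$. Let $q'$ be the hub that the first application assigns to $q$.

Up to $o(1)$, the regular hubs $v,q,q',p$ have the sizes
\[
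b,\qquad\tfrac56b,\qquad\tfrac{25}{36}b,\qquad\tfrac23b .
\]
In particular they are distinct, and Lemma~\ref{lem:pack} gives $\|A_v\cup A_p\cup A_q\cup A_{q'}\|\ge\frac83b-o(1)$. On the other hand, this quantity is at most
\[
\|A_v\|+\|A_p\setminus A_v\|+\|A_q\setminus A_v\|+\|A_{q'}\setminus A_q\|\le b+\tfrac13b+\tfrac23b+\tfrac23\cdot\tfrac56b+o(1)=\tfrac{23}9b+o(1).
\]
As $\frac{23}9<\frac83$, this is a contradiction. \qed

\section{Proof of Lemma~\ref{lem:notight} for $w\to\infty$}\label{sec:large}

Fix an embedding $\lambda$ of $G(\cP,1)$. We show that the hubs of size close to $1$ form well separated clusters along the path, and then we count the clusters in two ways.

Represent the class $\{k-w+1,\dots,k\}$ by the interval $[k/w,(k+1)/w)$. Then the points of an inner centre $i$ are those of the classes in
\[
I_i=[i/w,\,i/w+1).
\]
Every class has $\lfloor L/w\rfloor$ points. So if a union of such classes has length $z=O(1)$, then its set of points $X$ satisfies $\|X\|=z-o(1)$. All the intervals $I_i$ lie in an interval of length $(1+o(1))\Lambda$, where $\Lambda=N/w\to\infty$. The \emph{distance} of two centres is $d(i,j)=|i-j|/w$.

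Put $\delta=1/10$, and let $W$ be the set of intact centres whose image is a regular hub of size at most $1+\delta$. For $i\in W$ we abbreviate $A_{\lambda(i)}$ and $\ell(\lambda(i))$ by $A_i$ and $\ell(i)$. By Lemma~\ref{lem:count},
\begin{equation}\label{eq:W}
|W|=\Big(\frac\delta{1+\delta}+o(1)\Big)w\Lambda .
\end{equation}

\begin{lemma}\label{lem:cluster}
Let $i,j\in W$ be distinct, with $\ell(i)\le\ell(j)$.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item If $d(i,j)\le\frac12$, then $\|A_i\setminus A_j\|=o(1)$ and $d(i,j)\le\ell(j)-1+o(1)$.
\item If $d(i,j)>\frac12$, then $\|A_i\cap A_j\|\le\ell(j)-\ell(i)+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If Lemma~\ref{lem:pair}(ii) holds, then by~\eqref{eq:two},
\[
\ell(j)=\|A_i\cup A_j\|-o(1)\ge1+\min\{d(i,j),1\}-o(1).
\]
In case (b) this contradicts $\ell(j)\le1+\delta$, so Lemma~\ref{lem:pair}(i) holds. In case (a) we have $\|A_i\cap A_j\|\ge\frac12-o(1)$ by~\eqref{eq:two}, while $\ell(j)-\ell(i)\le\delta$. So Lemma~\ref{lem:pair}(i) fails and (ii) holds, and the claim follows from the displayed inequality.
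\end{proof}

By (a), two centres of $W$ at distance at most $\frac12$ are at distance at most $\delta+o(1)<\frac14$. So being at distance at most $\frac12$ is an equivalence relation on $W$. Let $W_1,\dots,W_K$ be its equivalence classes, the \emph{clusters}, from left to right. Centres in different clusters are at distance more than $\frac12$, so $K=O(\Lambda)$.

\paragraph{There are many clusters.} Put $\eta=1/20$. By Lemma~\ref{lem:cluster}(a), the centres $i$ of one cluster that have $\ell(i)\le1+\eta$ are within distance $\eta+o(1)$ of each other. As $w\to\infty$, there are at most $(\eta+o(1))w$ of them. By Lemma~\ref{lem:count}, the total number of such centres in $W$ is $(\frac\eta{1+\eta}+o(1))w\Lambda$. Hence
\begin{equation}\label{eq:many}
K\ge\Big(\frac1{1+\eta}-o(1)\Big)\Lambda .
\end{equation}

\paragraph{There are few clusters.} Let $d_k$ be the distance between the first and the last centre of $W_k$, and let $J_k$ be the union of the intervals $I_i$ of these two centres. This is an interval of length $1+d_k$. Choose $t_k\in W_k$ with $\ell(t_k)$ maximal. By Lemma~\ref{lem:cluster}(a) and since the centres are intact, $A_{t_k}$ contains the images of all but $o(L)$ of the points in $J_k$. In particular,
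\[
1+d_k-o(1)\le\ell(t_k)\le1+\delta .
\]
Using Lemma~\ref{lem:cluster}(b), we see that the length of $J_k\cap J_{k+1}$ is at most
\[
\|A_{t_k}\cap A_{t_{k+1}}\|+o(1)\le|\ell(t_k)-\ell(t_{k+1})|+o(1)\le(\delta-d_k)+(\delta-d_{k+1})+o(1).
\]
Intervals $J_k$ that are not consecutive are disjoint, because the corresponding clusters are at distance more than $1$. Estimating the length of $J_1\cup\dots\cup J_K$ therefore gives
\[
(1+o(1))\Lambda\ge\sum_k(1+d_k)-2\sum_k(\delta-d_k)-o(K)=(1-2\delta)K+3\sum_kd_k-o(\Lambda).
\]
Since $|W_k|\le wd_k+1$, it follows from~\eqref{eq:W} that $\sum_kd_k\ge(\frac\delta{1+\delta}-o(1))\Lambda$. As $1-\frac{3\delta}{1+\delta}=\frac{1-2\delta}{1+\delta}$, we arrive at
\[
K\le\Big(\frac1{1+\delta}+o(1)\Big)\Lambda .
\]
This contradicts~\eqref{eq:many}, because $\eta<\delta$. \qed

\section{Other proofs}\label{sec:other}

It remains to prove the three lemmas of Section~\ref{sec:overview} that were used above.

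\subsection{Proof of Lemma~\ref{lem:intact}}

Let $R=H(L/4)$. By~\eqref{eq:integral} we have $|R|\le\xi n$, where $\xi=4e(U)/(nL)=o(1)$. Every point is adjacent to $w$ centres, so
\[
\sum_i\|\lambda(X_i)\cap R\|\le w\xi n/L=\xi N .
\]
Hence all but at most $\sqrt\xi\,N+2w=o(N)$ centres $i$ are inner and satisfy $\|\lambda(X_i)\cap R\|\le\sqrt\xi$. For such a centre, $\lambda(X_i)\setminus R$ is a set of at least $(\frac12-o(1))L\ge L/4$ neighbours of $\lambda(i)$ outside $H(L/4)$. By Observation~\ref{obs:forward}, it is contained in $A_{\lambda(i)}$. \qed

\subsection{Proof of Lemma~\ref{lem:count}}

By Lemma~\ref{lem:intact} there is $\zeta=o(1)$ such that, for every embedding of a test graph at a scale $x\in[\frac12,9]$, the images of the intact centres are at least $(1-\zeta)N/x$ distinct vertices of size at least $x-\zeta$. Applying this with $x+\zeta$ in place of $x$ gives
\begin{equation}\label{eq:lower}
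h(xL)\ge(1-o(1))N/x\qquad\text{uniformly for }\tfrac12\le x\le8 .
\end{equation}
We claim that
\begin{equation}\label{eq:exact}
h(xL)=(1+o(1))N/x\qquad\text{uniformly for }\tfrac34\le x\le6 .
\end{equation}
Otherwise there is a constant $0<\beta\le1$ such that, along a subsequence, $h(x_0L)\ge(1+\beta)N/x_0$ for some $x_0\in[\frac34,6]$. Since $h$ is non-increasing, $h(xL)\ge(1+\frac\beta2)N/x$ for all $x\in[(1-\frac\beta4)x_0,x_0]$, and this interval lies in $[\frac12,8]$. Together with~\eqref{eq:lower}, this yields
\[
\frac1{wn}\int_{L/2}^{8L}h(y)\,dy=\frac1N\int_{1/2}^8h(xL)\,dx\ge\ln16+\frac{\beta^2}8-o(1),
\]
which contradicts tightness.

Part (a) follows from~\eqref{eq:exact}. For (b), note that the images of the intact centres are at least $(1-\zeta)N/x$ elements of the set $H((x-\zeta)L)$. By~\eqref{eq:exact}, this set has only $(1+o(1))N/x$ elements, and it contains all hubs of size at least $x$. \qed

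\subsection{Proof of Lemma~\ref{lem:pair}}

Let $x$ be the largest reference scale that is at most $\ell(u)$, so that $x=\ell(u)-o(1)$. In the fixed embedding of $G(\cB,x)$, both $u$ and $v$ are images of intact centres. If these centres are in different blocks, then $\|A_u\cup A_v\|\ge2\ell(u)-o(1)$ by~\eqref{eq:two}. Consequently
\[
\|A_u\cap A_v\|=\ell(u)+\ell(v)-\|A_u\cup A_v\|\le\ell(v)-\ell(u)+o(1),
\]
which is (i).

If the centres are in the same block, then $\|A_u\cap A_v\|\ge\ell(u)-o(1)$ by~\eqref{eq:two}, and so $\|A_u\setminus A_v\|=o(1)$. In this case we turn to the fixed embedding of $G(\cQ,x)$, where $u$ and $v$ are again images of intact centres. All overlaps in $\cQ$ are at most $1-\frac3{2w}$, so~\eqref{eq:two} gives
\[
\ell(v)=\|A_u\cup A_v\|-o(1)\ge\Big(1+\frac3{2w}\Big)\ell(u)-o(1),
\]
which is (ii). \qed

\medskip
This completes the proofs of Lemmas~\ref{lem:notight} and~\ref{lem:window}, and hence of Theorem~\ref{thm:main}.

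\section{Proof of Theorem~\ref{thm:minor}}\label{sec:minor}

We again bound the contribution of each window to~\eqref{eq:integral}, but now the pattern is random. The idea that a sparse host cannot contain most graphs of a large family goes back to Babai, Chung, Erd\H{o}s, Graham and Spencer~\cite{BCEGS}. We apply it separately at every scale of degrees.

Forests have no $K_t$-minor for $t\ge3$. So for bounded $t$ the theorem follows from the lower bound for trees~\cite{CG78}, and we may assume that $t$ is larger than a suitable absolute constant. Put
\[
a=\lceil28\log_2t\rceil\qquad\text{and}\qquad M=2\lfloor t^2/(8a^2)\rfloor ,
\]
so that $Ma^2\le t^2/4$ and $2^a\ge M^{14}$.

\begin{lemma}\label{lem:minorwindow}
Let $U$ be universal for the $n$-vertex $K_t$-minor-free graphs, and let $L\ge2$ be an integer with $400\,e(U)/n\le L\le n/(2M)$. Then
\[
I:=\int_{L/4}^{M^2L}h(y)\,dy\ge\frac{Mn}{200}.
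\]
\end{lemma}

This implies the theorem. Indeed, fix $t$ and let $n\to\infty$. We may assume that $e(U)\le Mn\ln n$, so the lemma applies to all integers $L$ with $400M\ln n\le L\le n/(2M)$. Letting $L$ run through a geometric progression with ratio $4M^2$ gives $(1-o(1))\ln n/\ln(4M^2)$ non-overlapping windows. By~\eqref{eq:integral},
\[
e(U)\ge(1-o(1))\frac{M}{200\ln(4M^2)}\,n\ln n=\Omega\Big(\frac{t^2}{\ln^3t}\Big)\,n\ln n .
\]

\begin{proof}[Proof of Lemma~\ref{lem:minorwindow}]
Suppose that $I<Mn/200$.

\emph{The random graph.} Let $S_1,\dots,S_M$ be independent random subsets of $[M]=\{1,\dots,M\}$, each obtained by drawing $a$ elements uniformly and independently. Let $F$ be the graph with the centres $0,1,\dots,M$ and, for each $j\in[M]$, with $L$ points that are adjacent exactly to $S_j\cup\{0\}$. We call $0$ the \emph{root}.

The graph $F$ has no $K_t$-minor. To see this, turn each set $S_j\cup\{0\}$ into a clique. The neighbourhood of each point is then a clique with fewer than $t-1$ vertices, so deleting the points cannot destroy a $K_t$-minor. But the centres span at most $M\binom{a+1}2\le t^2/4<\binom t2$ edges.

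As $F$ has at most $2ML\le n$ vertices, $U$ contains $k=\lfloor n/(2ML)\rfloor\ge n/(4ML)$ disjoint copies of $F$, for every outcome of the random choice.

\emph{Discarding exceptional vertices.} Let $\cH=H(L/2)\setminus H(M^2L)$. Each $v\in\cH$ contributes $|A_v|-L/4\ge|A_v|/2$ to $I$, and each vertex of $H(M^2L)$ contributes at least $M^2L/2$. Hence
\begin{equation}\label{eq:minorcounts}
\sum_{v\in\cH}|A_v|\le2I,\qquad|\cH|\le\frac{4I}L\le M^2k,\qquad h(M^2L)\le\frac{2I}{M^2L}\le\frac k{25}.
\end{equation}
For a vertex $z$ of $U$ let $T_z=\{v\in\cH:z\in A_v\}$. Call $z$ \emph{bad} if $z\in H(L/2)$ or $|T_z|>M/2$. By~\eqref{eq:integral} and~\eqref{eq:minorcounts}, there are at most $2e(U)/L+4I/M\le n/40$ bad vertices.

The $k$ copies of $F$ have $kML\ge n/4$ points in total, so at most a tenth of these points are bad. Thus in at most $2k/5$ copies more than a quarter of the points are bad. By~\eqref{eq:minorcounts}, at least $k/2$ of the other copies have no centre in $H(M^2L)$.

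Consider one of these copies. Let $r$ be the image of its root, and let $\varphi\colon[M]\to V(U)$ give the images of its other centres. For at least $M/2$ indices $j$, the set $Z_j$ of non-bad points that belong to $S_j$ has at least $L/2$ elements. By Observation~\ref{obs:forward} we have $r\in\cH$, and for all these $j$,
\begin{equation}\label{eq:success}
Z_j\subseteq A_r\qquad\text{and}\qquad\varphi(S_j)\subseteq T_z\ \text{ for all }z\in Z_j .
\end{equation}
Call $r\in\cH$ \emph{successful} if there are an injection $\varphi\colon[M]\to V(U)$ and, for at least $M/2$ indices $j$, sets $Z_j$ of at least $L/2$ non-bad vertices that satisfy~\eqref{eq:success}. We have shown that at least $k/2$ vertices are successful for every outcome. Since $|\cH|\le M^2k$, some fixed $r\in\cH$ is successful with probability at least $1/(2M^2)$.

\emph{Sampling and counting.} Let $Y$ consist of $M^3$ independent uniform samples from the non-bad vertices of $A_r$. As $|A_r|<M^2L$, a given set of at least $L/2$ such vertices is missed with probability at most $e^{-M/2}$. So if $r$ is successful, then $Y$ meets all the corresponding sets $Z_j$ with probability at least $1-Me^{-M/2}\ge\frac12$. We can therefore fix $Y$ such that the following event has probability at least $1/(4M^2)$ over the choice of $S_1,\dots,S_M$:
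\begin{quote}
There is an injection $\varphi$ such that, for at least $M/2$ indices $j$, we have $\varphi(S_j)\subseteq T_z$ for some $z\in Y$.
\end{quote}
Put $T=\bigcup_{z\in Y}T_z$, so that $|T|\le M^4/2$. Only the restriction of $\varphi$ to $\varphi^{-1}(T)$ matters, and there are at most $(|T|+1)^M\le M^{4M}$ such restrictions. Fix one of them. Since $|\varphi^{-1}(T_z)|\le M/2$ for all $z\in Y$, each index $j$ has the required property with probability at most $M^32^{-a}\le M^{-11}$, independently of the others. So the probability of the event is at most
\[
M^{4M}\cdot2^M\cdot M^{-11M/2}=2^MM^{-3M/2}<\frac1{4M^2},
\]
a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCEGS}
L.~Babai, F.~R.~K. Chung, P.~Erd\H{o}s, R.~L. Graham, and J.~H. Spencer.
On graphs which contain all sparse graphs.
\emph{Annals of Discrete Mathematics}, 12:21--26, 1982.

\bibitem{BPP}
J.~Becker, K.~Panagiotou, and M.~Pasch.
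Improved universal graphs for trees.
arXiv:2602.11840, 2026.

\bibitem{CHL}
W.~Chen, J.~Hou, and S.~Liu.
Optimal spanning universal hypergraphs for bounded density.
arXiv:2612.16442, 2026.

\bibitem{CG78}
F.~R.~K. Chung and R.~L. Graham.
On graphs which contain all small trees.
\emph{Journal of Combinatorial Theory, Series B}, 24:14--23, 1978.

\bibitem{CG83}
F.~R.~K. Chung and R.~L. Graham.
On universal graphs for spanning trees.
\emph{Journal of the London Mathematical Society}, 27:203--211, 1983.

\bibitem{DGJMMW}
V.~Dujmovi\'c, C.~Gavoille, G.~Joret, P.~Micek, P.~Morin, and D.~R. Wood.
You can have it all: Small sparse induced-universal graphs for minor-closed classes.
arXiv:2611.14194, 2026.

\bibitem{EJM}
L.~Esperet, G.~Joret, and P.~Morin.
Sparse universal graphs for planarity.
\emph{Journal of the London Mathematical Society}, 108:1333--1357, 2023.

\bibitem{FHT}
F.~Frati, M.~Hoffmann, and C.~D. T\'oth.
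Universal geometric graphs.
\emph{Combinatorics, Probability and Computing}, 32:742--761, 2023.

\bibitem{GLST}
E.~Gy\H{o}ri, B.~Li, N.~Salia, and C.~Tompkins.
A note on universal graphs for spanning trees.
\emph{Discrete Applied Mathematics}, 362:146--147, 2025.

\bibitem{HST}
Z.~He, N.~Salia, and C.~Tompkins.
Universal graphs for spanning trees.
arXiv:2612.11535, 2026.

\bibitem{KKKW}
N.~Kaul, J.~Kim, M.~Kim, and D.~R. Wood.
On universal graphs for trees and tree-like graphs.
arXiv:2511.22358, 2025.

\bibitem{KW}
N.~Kaul and D.~R. Wood.
On universal graphs for trees and treewidth $k$ graphs.
arXiv:2508.03335, 2025.

\bibitem{Kos}
A.~V. Kostochka.
Lower bound of the Hadwiger number of graphs by their average degree.
\emph{Combinatorica}, 4:307--316, 1984.

\bibitem{Tho}
A.~Thomason.
An extremal function for contractions of graphs.
\emph{Mathematical Proceedings of the Cambridge Philosophical Society}, 95:261--265, 1984.

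\end{thebibliography}

\end{document}
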